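\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage{times}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\def\sfe{\mathbb{S}^{n-1}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\K{\mathcal{K}}
\def\Hm{\mathcal{H}}
\def\E{\mathcal{E}}
\def\F{\mathbf{F}}
\def\Id{\mathrm{Id}}

\begin{document}
\title[Monotonicity versus concavity]{Monotonicity versus concavity\\ for integrals of area measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the integral of a continuous function $f$ with respect to the $i$th area measure of a convex body in $\R^n$, where $2\le i\le n-1$. We prove that a Brunn-Minkowski type inequality for this functional always implies monotonicity, and that the same is true for every continuous, translation invariant valuation which is homogeneous of degree at least two. Conversely, if $f\ge0$, then monotonicity implies the Brunn-Minkowski inequality and an Alexandrov-Fenchel inequality. For every $i\le n-2$ this converse fails once $f$ is allowed to take arbitrarily small negative values, and no local condition on $f$ characterizes the Brunn-Minkowski inequality. This settles a question of Colesanti, Hug and Saor\'{\i}n G\'omez.
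\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\K^n$ be the space of {\em convex bodies} (non-empty compact convex sets) in $\R^n$. A non-negative functional $\F$ on $\K^n$, homogeneous of degree $i$, satisfies a {\em Brunn-Minkowski type inequality} if
\begin{equation}\label{BM}
\F((1-t)K+tL)^{1/i}\ge(1-t)\F(K)^{1/i}+t\,\F(L)^{1/i}
\end{equation}
for all $K,L\in\K^n$ and $t\in[0,1]$. Volume and mixed volumes are the basic examples; see \cite{Gardner,Schneider}. A formally weaker requirement, which makes sense for functionals of arbitrary sign, is that
\begin{equation}\label{BM-min}
\F((1-t)K+tL)\ge\min\{\F(K),\F(L)\}
\end{equation}
for all such $K,L$ and $t$. We call $\F$ {\em monotonic} if $\F(K)\le\F(L)$ whenever $K\subset L$.

Colesanti, Hug and Saor\'{\i}n G\'omez \cite{CHS1,CHS2} compared these properties for the functionals
\begin{equation}\label{F}
\F(K)=\F_f(K):=\int_{\sfe}f(u)\,S_i(K;du),
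\end{equation}
where $f\in C(\sfe)$ and $S_i(K;\cdot)$ is the $i$th area measure of $K$. If $i=1$, then $\F$ is Minkowski linear and \eqref{BM-min} is no restriction. If $i=n-1\ge2$, then monotonicity and \eqref{BM-min} are each equivalent to $f$ being a support function, by \cite{McMullen90} and \cite{CHS1} respectively. To describe what is known in the intermediate degrees, for $f\in C^2(\sfe)$ we write
$$
Q(f,u):=\nabla^2f(u)+f(u)\,\Id,
$$
where $\nabla^2$ is the covariant Hessian on $\sfe$, and we let $\lambda_1(u)\le\dots\le\lambda_{n-1}(u)$ be the eigenvalues of this matrix.

\begin{defi}[\cite{CHS2}]
A function $f\in C^2(\sfe)$ satisfies condition $({\bf M})_i$ if
$$
\lambda_1(u)+\dots+\lambda_{n-i}(u)\ge0\quad\text{for every }u\in\sfe.
$$
\end{defi}

For $f\in C^2(\sfe)$, the functional \eqref{F} is monotonic if and only if $({\bf M})_i$ holds \cite[Theorem 1.2]{CHS2}. The main result of \cite{CHS2} is that, for $i\ge2$, inequality \eqref{BM} implies monotonicity, provided that $f$ is of class $C^2$, or is even, or belongs to $W^{2,1}(\sfe)$. Whether $({\bf M})_i$ is also sufficient for \eqref{BM} was left open there.

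Sufficient conditions which are stronger than $({\bf M})_i$ are available. Guan, Ma, Trudinger and Zhu \cite{GMTZ} proved an Alexandrov-Fenchel inequality for $k$-convex functions on the sphere. Recently, Brauner and Ortega-Moreno \cite{BO} obtained \eqref{BM}, together with an Alexandrov-Fenchel inequality, for $i\ge3$ and all $f\in C^2(\sfe)$ such that at each point
\begin{equation}\label{balanced}
\lambda_1\ge0\qquad\text{or}\qquad\lambda_1+\dots+\lambda_{n-i+1}\ge\lambda_{n-1}.
\end{equation}
They record the sufficiency of $({\bf M})_i$ as an open problem.

\medskip

Our first result removes all the additional assumptions from the main result of \cite{CHS2}, including the integral form of $\F$. Recall that $\F$ is a {\em valuation} if $\F(K\cup L)+\F(K\cap L)=\F(K)+\F(L)$ whenever $K,L,K\cup L\in\K^n$.

\begin{theorem}\label{thm-mon}
Let $\F:\K^n\to\R$ be a continuous, translation invariant valuation which is homogeneous of degree $i\ge2$. If $\F$ satisfies \eqref{BM-min}, then $\F$ is monotonic and non-negative, and it satisfies \eqref{BM}. In particular, this applies to \eqref{F} for every $f\in C(\sfe)$.
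\end{theorem}

The proof is elementary. Combined with \cite{McMullen90}, it also gives a short proof of the main theorem of \cite{CHS1}.

Our main result is that the converse holds whenever $f$ is non-negative. We denote by $B^n$ the unit ball and, using mixed area measures, we put
$$
\F(L_1,\dots,L_i):=\int_{\sfe}f(u)\,S(L_1,\dots,L_i,B^n[n-i-1];du).
$$

\begin{theorem}\label{thm-main}
Let $i\in\{2,\dots,n-1\}$ and let $f\in C(\sfe)$ be non-negative or, more generally, bounded from below by a linear function. For $\F$ given by \eqref{F}, the following are equivalent.
\begin{itemize}
\item[(a)] $\F$ is monotonic.
\item[(b)] For all $K,L\in\K^n$ and every $(i-2)$-tuple $\mathcal M$ of convex bodies,
$$
\F(K,L,\mathcal M)^2\ge\F(K,K,\mathcal M)\,\F(L,L,\mathcal M).
$$
\item[(c)] $\F$ satisfies \eqref{BM}.
\item[(d)] $\F$ satisfies \eqref{BM-min}.
\end{itemize}
If moreover $f\in C^2(\sfe)$, then each of them is equivalent to $({\bf M})_i$.
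\end{theorem}

In none of the intermediate degrees can the assumption $f\ge0$ be dropped, or even relaxed by a small amount.

\begin{theorem}\label{thm-example}
Let $i\in\{2,\dots,n-2\}$ and $\epsilon>0$. There is an even function $f\in C^\infty(\sfe)$ with mean value $1$ and with $f\ge-\epsilon$, which satisfies $({\bf M})_i$ with strict inequality, and for which \eqref{BM-min} fails.
\end{theorem}

Thus the answer to the question of \cite{CHS2,BO} is negative in general and affirmative for non-negative $f$. For the degree $i=2$, which is excluded in \cite{BO}, that paper refers to \cite{BOS}. We point out that for $i=2$ condition \eqref{balanced} reduces to $({\bf M})_2$. So, by Theorem \ref{thm-example}, the main theorem of \cite{BO} does not extend verbatim to this degree.

Every continuous function is locally bounded from below by a linear one. This leads to the following consequence of Theorem \ref{thm-main}.

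\begin{cor}\label{cor-local}
Let $i\in\{2,\dots,n-1\}$, let $f\in C(\sfe)$ be such that $\F_f$ is monotonic, and let $Z$ be a compact subset of an open hemisphere. Then there is $g\in C(\sfe)$ such that $g=f$ on $Z$ and $\F_g$ satisfies \eqref{BM}. If $f$ is of class $C^k$, $2\le k\le\infty$, then so is $g$.
\end{cor}

Hence $({\bf M})_i$ is the strongest local condition on $f$ that follows from \eqref{BM}. Moreover, the function in Theorem \ref{thm-example} agrees near each point with a smooth function for which \eqref{BM} holds. Therefore, {\em for $2\le i\le n-2$ no local condition on $f$ is equivalent to \eqref{BM}}, and no pointwise sufficient condition covers all the functions for which Theorem \ref{thm-main} gives \eqref{BM}. On the other hand, \eqref{balanced} does not restrict the sign of $f$, so Theorem \ref{thm-main} does not contain the result of \cite{BO}. We do not give a global description of all sign-changing $f$ for which \eqref{BM} holds.

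\medskip

The balls in the definition of $S_i$ can be replaced by other bodies $C_1,\dots,C_{n-i-1}\in\K^n$. This gives the functionals
\begin{equation}\label{F-mixed}
\F(K)=\int_{\sfe}f(u)\,S(K[i],C_1,\dots,C_{n-i-1};du),
\end{equation}
with $\F(L_1,\dots,L_i)$ defined accordingly. Theorem \ref{thm-mon} applies to all of them. Let us call a convex body $K$ {\em smooth} if its support function $h_K$ is in $C^\infty(\sfe)$ and $Q(h_K,u)$ is positive definite for all $u$.

\begin{theorem}\label{thm-general}
Let $i\in\{2,\dots,n-1\}$, let $C_1,\dots,C_{n-i-1}$ be smooth convex bodies, and let $f\in C^2(\sfe)$ be non-negative. Then conditions {\rm (a)--(d)} of Theorem \ref{thm-main} are equivalent for the functional \eqref{F-mixed}.
\end{theorem}

Theorem \ref{thm-mon} is proved in Section \ref{sec-mon}, Theorems \ref{thm-main} and \ref{thm-general} in Section \ref{sec-BM}, and the remaining two statements in Section \ref{sec-example}.

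\section{Preliminaries}\label{sec-prelim}

We write $e_1,\dots,e_n$ for the standard basis of $\R^n$ and $\Hm^k$ for the $k$-dimensional Hausdorff measure. The symbols $\nabla$ and $\dv$ denote gradient and divergence on $\sfe$. Symmetric endomorphisms of the tangent spaces of $\sfe$ are identified with symmetric $(n-1)\times(n-1)$ matrices by means of a local orthonormal frame. We write $A>0$ and $A\ge0$ for positive definite and positive semi-definite matrices, and we usually abbreviate $Q(\phi,u)$ to $Q(\phi)$.

\subsection{Convex bodies}
The following facts can be found in \cite[Chapters 2--5]{Schneider}. Smooth bodies are dense in $\K^n$ with respect to the Hausdorff metric, and every $h\in C^\infty(\sfe)$ with $Q(h)>0$ is the support function of a smooth body. The mixed area measure $S(K_1,\dots,K_{n-1};\cdot)$ is a non-negative measure on $\sfe$ which annihilates linear functions. It is symmetric, Minkowski multilinear, translation invariant and weakly continuous in its arguments. The notation $K[i]$ means that $K$ is repeated $i$ times, and $S_i(K;\cdot)=S(K[i],B^n[n-i-1];\cdot)$. The functionals \eqref{F} and \eqref{F-mixed} are continuous, translation invariant valuations, homogeneous of degree $i$.

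For a polytope $P$ and a Borel set $\omega\subset\sfe$,
\begin{equation}\label{polytope}
S_i(P;\omega)=\binom{n-1}{i}^{-1}\sum_G\Hm^i(G)\,\Hm^{n-i-1}(N(P,G)\cap\omega),
\end{equation}
where $G$ runs through the $i$-dimensional faces of $P$ and $N(P,G)$ is the normal cone of $P$ at $G$.

\subsection{Mixed discriminants and densities of mixed area measures}
The {\em mixed discriminant} $D(A_1,\dots,A_{n-1})$ is the symmetric multilinear form on symmetric $(n-1)\times(n-1)$ matrices with $D(A,\dots,A)=\det A$. It is non-negative on positive semi-definite matrices, and it is positive if $A_1\ge0$, $A_1\ne0$ and $A_2,\dots,A_{n-1}>0$. It vanishes if a matrix of rank one occurs twice. Alexandrov's inequality \cite[Theorem 5.5.4]{Schneider} states that
\begin{equation}\label{Alexandrov}
D(Y,A_2,A_3,\dots,A_{n-1})^2\ge D(Y,Y,A_3,\dots,A_{n-1})\,D(A_2,A_2,A_3,\dots,A_{n-1})
\end{equation}
for every symmetric $Y$ and all $A_2,\dots,A_{n-1}>0$. For smooth bodies, $S(K_1,\dots,K_{n-1};\cdot)$ has the density $D(Q(h_{K_1}),\dots,Q(h_{K_{n-1}}))$ with respect to $\Hm^{n-1}$.

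\subsection{The lemma of Cheng and Yau}
For every $\phi\in C^3(\sfe)$ the cofactor matrix of $Q(\phi)$ is divergence free; see \cite{Cheng-Yau} and \cite[Lemma 2.2]{CHS2}. Polarization in $\phi$ gives the following statement.

\begin{lema}\label{Cheng-Yau}
Let $\phi_2,\dots,\phi_{n-1}\in C^\infty(\sfe)$, and define the field $T$ of symmetric matrices by
$$
\tr(TY)=D(Y,Q(\phi_2),\dots,Q(\phi_{n-1}))\quad\text{for all symmetric }Y.
$$
Then $\dv(T\nabla w)=\tr(T\nabla^2w)$ for every $w\in C^2(\sfe)$.
\end{lema}

By the divergence theorem it follows that, for $\phi_0,\phi_1\in C^2(\sfe)$,
\begin{equation}\label{symmetry}
\int_{\sfe}\phi_0\,D(Q(\phi_1),\dots,Q(\phi_{n-1}))\,d\Hm^{n-1}
=\int_{\sfe}\bigl(\phi_0\phi_1\tr T-\langle T\nabla\phi_0,\nabla\phi_1\rangle\bigr)\,d\Hm^{n-1}.
\end{equation}
In particular, the left-hand side is symmetric in $\phi_0$ and $\phi_1$.

\subsection{Mollification}\label{subsec-moll}
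Let $\nu$ be the Haar probability measure on ${\bf O}(n)$, and let $\omega_k$, $k\in\N$, be smooth probability densities on ${\bf O}(n)$ whose supports shrink to the identity. For $f\in C(\sfe)$, the functions
$$
f_k(u):=\int_{{\bf O}(n)}f(\rho u)\,\omega_k(\rho)\,\nu(d\rho)
$$
are of class $C^\infty$ and tend to $f$ uniformly. They are non-negative if $f$ is. Since $S_i$ is rotation covariant, the functionals \eqref{F} satisfy
$$
\F_{f_k}(K)=\int_{{\bf O}(n)}\F_f(\rho K)\,\omega_k(\rho)\,\nu(d\rho).
$$
Hence $\F_{f_k}$ is monotonic if $\F_f$ is, as observed in \cite{CHS2}.

\section{Conditions for monotonicity}\label{sec-mon}

In this section we prove Theorem \ref{thm-mon}, and then we put the pointwise criterion for monotonicity into the form needed later. In the first two lemmas, $\F$ is a continuous, translation invariant valuation, homogeneous of degree $i\ge2$. Note that $\F$ vanishes on singletons.

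Bodies with a vertex were used in \cite{CHS1} to cancel a first variation. Here we use the cap bodies $\conv(K\cup\{p\})$, which are familiar from the equality cases of Minkowski's quadratic inequality (see \cite[Section 7.6]{Schneider}). On Minkowski combinations of $K$ and such a cap body, $\F$ can be computed exactly.

\begin{lema}\label{lemma-cap}
Let $K\in\K^n$, $p\in\R^n$ and $K'=\conv(K\cup\{p\})$. Then, for $0<r\le s$,
\begin{equation}\label{cap}
\F(rK+(s-r)K')=s^i\,\F(K')-r^i\bigl(\F(K')-\F(K)\bigr).
\end{equation}
\end{lema}

\begin{proof}
By translation invariance and homogeneity we may assume that $p=0$ and $s=1$. Then $K'=\bigcup_{0\le\lambda\le1}\lambda K$. As $\alpha K+\beta K=(\alpha+\beta)K$ for $\alpha,\beta\ge0$, we get
$$
M:=rK+(1-r)K'=\bigcup_{r\le\lambda\le1}\lambda K,\qquad rK'=\bigcup_{0\le\lambda\le r}\lambda K.
$$
Thus $M\cup rK'=K'$ and $rK\subset M\cap rK'$. Conversely, let $x\in\lambda K\cap\lambda'K$ with $0\le\lambda\le r\le\lambda'$, and write $r=(1-\theta)\lambda+\theta\lambda'$ with $\theta\in[0,1]$. Then $x=(1-\theta)x+\theta x\in rK$. So $M\cap rK'=rK$, and the valuation property gives
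$$
\F(M)+r^i\,\F(K')=\F(K')+r^i\,\F(K).\qedhere
$$
\end{proof}

\begin{lema}\label{lemma-between}
Assume that $\F$ satisfies \eqref{BM-min}. Let $K\subset L$ be convex bodies such that $\F(M)\ne0$ for every $M\in\K^n$ with $K\subset M\subset L$. Then $\F(K)\le\F(L)$.
\end{lema}

\begin{proof}
Suppose first that $L=\conv(K\cup\{p\})$ for some $p$. Put $a=\F(L)\ne0$ and $b=\F(L)-\F(K)$. For small $r>0$ let
$$
s=\Bigl(1+\frac ba\,r^i\Bigr)^{1/i}=1+\frac{b}{ia}\,r^i+O(r^{2i}),\qquad L_r=rK+(s-r)L.
$$
By \eqref{cap}, $\F(L_r)=a=\F(L)$. Hence \eqref{BM-min} and \eqref{cap} yield
$$
a\le\F\Bigl(\frac{L+L_r}2\Bigr)=a\Bigl(\frac{1+s}2\Bigr)^i-b\Bigl(\frac r2\Bigr)^i
=a+\Bigl(\frac12-\frac1{2^i}\Bigr)b\,r^i+O(r^{2i})
$$
as $r\searrow0$. Since $i\ge2$, this forces $b\ge0$.

In general, choose a dense sequence $(p_k)_{k\ge1}$ in $L$ and put $M_0=K$ and $M_k=\conv(M_{k-1}\cup\{p_k\})$. By the first part, the sequence $\F(M_k)$ is non-decreasing. As $M_k\to L$, the continuity of $\F$ gives the claim.
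\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mon}]
Let $K\subset L$. The bodies $K_t=(1-t)K+tL$ increase with $t\in[0,1]$, and $H(t)=\F(K_t)$ is continuous. Suppose that $H(0)>H(1)$. Choose $c\ne0$ with $H(0)>c>H(1)$, and let $\tau$ be the largest $t$ with $H(t)\ge c$. Then $\tau<1$, $H(\tau)=c$, and $H<c$ on $(\tau,1]$. The functional $\F$ has no zero in some neighbourhood of $K_\tau$. If $t>\tau$ is close to $\tau$, then this neighbourhood contains all convex bodies between $K_\tau$ and $K_t$. So Lemma \ref{lemma-between} gives $H(t)\ge c$, a contradiction. Hence $\F$ is monotonic. It is non-negative, since every convex body contains a point.

By homogeneity, \eqref{BM} amounts to the inequality $\F(K+L)^{1/i}\ge\alpha+\beta$ for arbitrary $K,L\in\K^n$, where $\alpha=\F(K)^{1/i}$ and $\beta=\F(L)^{1/i}$. If $\alpha\beta=0$, it holds because $K+L$ contains translates of $K$ and of $L$. Otherwise it follows from \eqref{BM-min}, applied to $K/\alpha$ and $L/\beta$ with $t=\beta/(\alpha+\beta)$.
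\end{proof}

The next statement is a polarized version of \cite[Proposition 3.4]{CHS2}, and the first half of its proof follows that paper.

\begin{prop}\label{prop-criterion}
Let $i\in\{2,\dots,n-1\}$, let $f\in C^2(\sfe)$, and let $C_1,\dots,C_{n-i-1}$ be smooth bodies. Put $\mathcal Q=(Q(h_{C_1}),\dots,Q(h_{C_{n-i-1}}))$. The functional \eqref{F-mixed} is monotonic if and only if, at every point of $\sfe$,
\begin{equation}\label{criterion}
D(Q(f),P_1,\dots,P_{i-1},\mathcal Q)\ge0\quad\text{for all }P_1,\dots,P_{i-1}\ge0.
\end{equation}
\end{prop}

\begin{proof}
Let $K$ be smooth and $\phi\in C^\infty(\sfe)$. For small $|s|$, the function $h_K+s\phi$ is the support function of a smooth body $K_s$, and by \eqref{symmetry}
\begin{equation}\label{variation}
\frac d{ds}\F(K_s)\Big|_{s=0}=i\int_{\sfe}\phi\,D(Q(f),Q(h_K)[i-1],\mathcal Q)\,d\Hm^{n-1}.
\end{equation}
If \eqref{criterion} holds and $K\subset L$ are smooth, then \eqref{variation} with $\phi=h_L-h_K\ge0$ shows that $\F((1-t)K+tL)$ is non-decreasing in $t$. By approximation, $\F$ is monotonic.

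Conversely, let $\F$ be monotonic. Then \eqref{variation} is non-negative for all $\phi\ge0$, so the mixed discriminant in it is non-negative everywhere. Given $u\in\sfe$ and $P>0$, there is an ellipsoid $K$ with $Q(h_K,u)=P$. Indeed, take $h_K(x)=(\langle x,u\rangle^2+\langle Px',x'\rangle)^{1/2}$, where $x'$ is the projection of $x$ to $u^\perp$. Hence $D(Q(f),P[i-1],\mathcal Q)\ge0$ for all $P>0$, and by continuity for all $P\ge0$. If $P_1,\dots,P_{i-1}\ge0$ have rank one and $P$ is their sum, then
$$
D(Q(f),P[i-1],\mathcal Q)=(i-1)!\,D(Q(f),P_1,\dots,P_{i-1},\mathcal Q).
$$
This proves \eqref{criterion} for matrices of rank one, and multilinearity gives the general case.
\end{proof}

\section{Conditions for concavity}\label{sec-BM}

We now turn to Theorems \ref{thm-main} and \ref{thm-general}. Let $n\ge3$, fix smooth bodies $C_1,\dots,C_{n-3}$, and consider at each point of $\sfe$ the bilinear form
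$$
\Omega(X,Y):=D(X,Y,Q(h_{C_1}),\dots,Q(h_{C_{n-3}}))
$$
on symmetric matrices. Since $\Omega(\Id,\Id)>0$, inequality \eqref{Alexandrov} shows that
\begin{equation}\label{hyperbolic}
\Omega(\Id,Y)=0\quad\Longrightarrow\quad\Omega(Y,Y)\le0.
\end{equation}
For $g\in C^\infty(\sfe)$, let $T_g$ be the field of symmetric matrices with $\tr(T_gY)=\Omega(Q(g),Y)$ for all symmetric $Y$. Thus $\langle T_gv,v\rangle=\Omega(Q(g),v\otimes v)$. For the constant function $1$ we have $Q(1)=\Id$, and hence $T_1>0$.

Fix also $f\in C^\infty(\sfe)$. For $\phi,\psi,w\in C^\infty(\sfe)$ we put
\begin{align*}
\E(\phi,\psi)&:=\int_{\sfe}f\,\Omega(Q(\phi),Q(\psi))\,d\Hm^{n-1},\\
R(w)&:=Q(fw)-w\,Q(f)=f\,\nabla^2w+\nabla f\otimes\nabla w+\nabla w\otimes\nabla f.
\end{align*}

As in the Bochner method of Shenfeld and van Handel \cite{SvH}, we shall integrate Alexandrov's inequality over the sphere. As in the usual proof of the Hodge index theorem (see, for instance, \cite{Xiao}), we first solve a linear elliptic equation in order to meet the hypothesis of \eqref{hyperbolic} at every point. The important choice is to correct $Q(\psi)$ by $R(w)$, and not by a matrix of the form $Q(w)$. This changes the value of the integral, but the sign of the change is controlled by monotonicity alone. When $f=h_K$ and all $C_j$ equal $K$, the case $\psi=0$ of the next lemma is the centro-affine Bochner formula of Milman \cite{Milman}.

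\begin{lema}\label{lemma-identity}
Let $\psi,w\in C^\infty(\sfe)$ and $Y=Q(\psi)-R(w)$. Then
\begin{equation}\label{identity}
\int_{\sfe}f\,\Omega(Y,Y)\,d\Hm^{n-1}=\E(\psi,\psi)+\int_{\sfe}f^2\,\langle T_f\nabla w,\nabla w\rangle\,d\Hm^{n-1}.
\end{equation}
\end{lema}

\begin{proof}
By Lemma \ref{Cheng-Yau}, for every $g\in C^\infty(\sfe)$ we have
\begin{equation}\label{divergence}
f\,\Omega(Q(g),R(w))=f^2\tr(T_g\nabla^2w)+2f\,\langle T_g\nabla w,\nabla f\rangle=\dv(f^2\,T_g\nabla w).
\end{equation}
So the integral of the left-hand side vanishes. Taking $g=\psi$, we see that the mixed term in the expansion of $f\,\Omega(Y,Y)$ does not contribute to \eqref{identity}. For the term which is quadratic in $w$, we insert $R(w)=Q(fw)-w\,Q(f)$ in one argument and use \eqref{divergence} with $g=fw$ and with $g=f$. This gives
\begin{align*}
\int_{\sfe}f\,\Omega(R(w),R(w))\,d\Hm^{n-1}&=-\int_{\sfe}w\,\dv(f^2\,T_f\nabla w)\,d\Hm^{n-1}\\
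&=\int_{\sfe}f^2\,\langle T_f\nabla w,\nabla w\rangle\,d\Hm^{n-1}.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop-hyperbolic}
Assume that $f>0$ and $T_f\ge0$ on $\sfe$. Then $\E(\psi,\psi)\le0$ for every $\psi\in C^\infty(\sfe)$ with $\E(1,\psi)=0$. Moreover, for all smooth bodies $K$ and $L$,
\begin{equation}\label{reverse-CS}
\E(h_K,h_L)^2\ge\E(h_K,h_K)\,\E(h_L,h_L).
\end{equation}
\end{prop}

\begin{proof}
Let $\E(1,\psi)=0$ and consider the equation
$$
\dv(f^2\,T_1\nabla w)=f\,\Omega(\Id,Q(\psi))\quad\text{on }\sfe.
$$
The matrix field $f^2T_1$ is smooth and positive definite. The right-hand side is smooth, and its integral is $\E(1,\psi)=0$. As $\sfe$ is compact and connected, the Lax-Milgram theorem and elliptic regularity provide a solution $w\in C^\infty(\sfe)$.

Put $Y=Q(\psi)-R(w)$. By \eqref{divergence} with $g=1$, we have $\Omega(\Id,Y)=0$ everywhere. Hence $\Omega(Y,Y)\le0$ by \eqref{hyperbolic}. Since $f>0$ and $T_f\ge0$, identity \eqref{identity} gives
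$$
\E(\psi,\psi)\le-\int_{\sfe}f^2\,\langle T_f\nabla w,\nabla w\rangle\,d\Hm^{n-1}\le0.
$$

Both factors on the right of \eqref{reverse-CS} are positive. If \eqref{reverse-CS} failed, then $h_K$ and $h_L$ would span a two-dimensional space on which $\E$ is positive definite. Such a space contains some $\psi\ne0$ with $\E(1,\psi)=0$, which contradicts the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Clearly (c) implies (d), and (d) implies (a) by Theorem \ref{thm-mon}.

Assume (a), so that \eqref{criterion} holds. By continuity it is enough to prove (b) when $K$, $L$ and the members of $\mathcal M$ are smooth. Approximating $f$ in $C^2(\sfe)$ and adding small constants, we find $f_k\in C^\infty(\sfe)$ with $f_k>0$, $Q(f_k)-Q(f)\ge0$ and $f_k\to f$ uniformly. These functions also satisfy \eqref{criterion}. So we may assume that $f$ is positive and of class $C^\infty$. Let $C_{n-i},\dots,C_{n-3}$ be the $i-2$ members of $\mathcal M$, and define $\Omega$ and $\E$ as above. Then $\E(h_K,h_L)=\F(K,L,\mathcal M)$. Condition \eqref{criterion}, with the matrices $v\otimes v,Q(h_{C_{n-i}}),\dots,Q(h_{C_{n-3}})$ as $P_1,\dots,P_{i-1}$, says that $\langle T_fv,v\rangle\ge0$ for every tangent vector $v$. Hence (b) follows from Proposition \ref{prop-hyperbolic}.

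The step from (b) to (c) is the classical one. We may assume that $f$ does not vanish identically and that $K$ and $L$ are smooth. Let $K_t=(1-t)K+tL$, so that $H(t)=\F(K_t)>0$. Fix $t$, let $\mathcal M=K_t[i-2]$, and put $\alpha=\F(K,K,\mathcal M)$, $\beta=\F(K,L,\mathcal M)$ and $\gamma=\F(L,L,\mathcal M)$. By multilinearity,
\begin{align*}
H(t)&=(1-t)^2\alpha+2t(1-t)\beta+t^2\gamma,\\
H'(t)&=i\bigl((1-t)(\beta-\alpha)+t(\gamma-\beta)\bigr),\\
H''(t)&=i(i-1)(\alpha-2\beta+\gamma).
\end{align*}
Therefore $(H^{1/i})''(t)=(i-1)H(t)^{1/i-2}(\alpha\gamma-\beta^2)\le0$, which gives \eqref{BM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Subtracting a linear function from $f$ changes neither $\F(K)$ nor $\F(L_1,\dots,L_i)$, so we may assume that $f\ge0$. In the preceding proof, the implications (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a) required no more regularity of $f$ than continuity. If (a) holds, then the mollified functions $f_k$ of Section \ref{subsec-moll} are smooth and non-negative, and each $\F_{f_k}$ is monotonic. By Theorem \ref{thm-general}, (b) holds for $f_k$, and letting $k\to\infty$ we obtain (b) for $f$. The last assertion is the equivalence of (a) and $({\bf M})_i$, which is \cite[Theorem 1.2]{CHS2}.
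\end{proof}

\section{Proofs of Theorem \ref{thm-example} and Corollary \ref{cor-local}}\label{sec-example}

The function in Theorem \ref{thm-example} is a small perturbation of the support function of a segment. The perturbation is supplied by the following lemma.

\begin{lema}\label{lemma-polynomial}
Let $i\in\{2,\dots,n-2\}$ and $d=n-i$. For every $J\in\N$ there is an even polynomial $p$ with $p(0)=1$ such that $u\mapsto p(u_1)$ satisfies $({\bf M})_i$ and has mean value
$$
a_J:=4^{-J}\binom{2J}{J}
$$
on the unit sphere of every $d$-dimensional linear subspace containing $e_1$.
\end{lema}

\begin{proof}
Define $c_j>0$ by $c_0=1$ and $2(j+1)c_{j+1}=(2j+d)c_j$, and let
$$
p(t)=\sum_{j=0}^J\frac{c_j}{1-2j}\,t^{2j},\qquad\mu(t)=p(t)-tp'(t)=\sum_{j=0}^Jc_jt^{2j}>0.
$$
The function $t=u_1$ on $\sfe$ satisfies $\nabla^2t=-t\,\Id$ and $\|\nabla t\|^2=1-t^2$. So
$$
Q(p(u_1))=\mu(t)\,\Id+p''(t)\,\nabla t\otimes\nabla t.
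$$
This matrix has $n-2$ eigenvalues equal to $\mu$, and the remaining one is $\mu+(1-t^2)p''$. As $p''(t)=-\sum_{j=1}^J2jc_jt^{2j-2}$, a sum of $d$ eigenvalues equals either $d\mu>0$ or
$$
d\mu+(1-t^2)p''=\sum_{j=0}^J(2j+d)c_jt^{2j}-\sum_{j=0}^{J-1}2(j+1)c_{j+1}t^{2j}=(2J+d)c_Jt^{2J}\ge0.
$$
This is $({\bf M})_i$.

The mean values $m_j$ of $u_1^{2j}$ on $\mathbb S^{d-1}$ satisfy $m_0=1$ and $(2j+d)m_{j+1}=(2j+1)m_j$. Hence $c_{j+1}m_{j+1}=\frac{2j+1}{2j+2}\,c_jm_j$, that is, $c_jm_j=a_j$. Since $a_j/(1-2j)=a_j-a_{j-1}$ for $j\ge1$, the mean value of $p(u_1)$ is $\sum_{j=0}^Ja_j/(1-2j)=a_J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-example}]
As $a_J\to0$, we can fix $J$ with $a:=a_J<1/9$. Let $p$ be as in Lemma \ref{lemma-polynomial}. Choose $\beta>0$ such that $\beta|u_2|$ has mean value $1$ on the unit sphere of every $(n-i)$-dimensional subspace containing $e_2$. For $\eta\in(0,1]$, we first consider
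$$
f(u)=\beta|u_2|+\eta\,p(u_1).
$$

We evaluate $\F=\F_f$ on boxes. For $I\subset\{1,\dots,n\}$ with $|I|=i$, let $\kappa_I$ be the mean value of $f$ on $\{u\in\sfe:u_j=0\text{ for }j\in I\}$. The normal cones of those $i$-faces of a full-dimensional coordinate box which are parallel to the $e_j$, $j\in I$, are the orthants of the orthogonal coordinate subspace. So \eqref{polytope} and continuity give
\begin{equation}\label{box}
\F\Bigl(\sum_{j=1}^nz_j[0,e_j]\Bigr)=c\sum_{|I|=i}\kappa_I\prod_{j\in I}z_j,\qquad z_1,\dots,z_n\ge0,
\end{equation}
where $c>0$ depends only on $n$ and $i$.

Let $I_0=\{5,\dots,i+2\}$, which is empty if $i=2$; here we use that $i+2\le n$. For $1\le j<l\le4$ write $\kappa_{jl}=\kappa_{\{j,l\}\cup I_0}$. By the choice of $\beta$ and $p$,
$$
\kappa_{12}=\eta,\qquad\kappa_{13}=\kappa_{14}=1+\eta,\qquad\kappa_{23}=\kappa_{24}=\eta a,\qquad\kappa_{34}=1+\eta a.
$$
For $z\in[0,\infty)^4$ and $r>0$ put
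$$
P_r(z)=\sum_{j=1}^4z_j[0,e_j]+r\sum_{j\in I_0}[0,e_j].
$$
Then \eqref{box} shows that
$$
\lim_{r\to\infty}\frac{\F(P_r(z))}{c\,r^{i-2}}=G(z):=\sum_{1\le j<l\le4}\kappa_{jl}\,z_jz_l.
$$
Take $z=(0,0,1,1)$ and $z'=(1/4,4/\eta,0,0)$. We find $G(z)=1+\eta a$ and $G(z')=1$, whereas
$$
G\Bigl(\frac{z+z'}2\Bigr)=\frac14\Bigl(2+\eta a+\frac{1+\eta}2+8a\Bigr)\le\frac{3+9a}4<1.
$$
Consequently, for large $r$ the boxes $K=P_r(z)$ and $L=P_r(z')$ satisfy
\begin{equation}\label{failure}
\F\Bigl(\frac{K+L}2\Bigr)<\min\{\F(K),\F(L)\}.
\end{equation}

For these two boxes, \eqref{failure} persists under uniformly small changes of $f$. So it also holds for
$$
\tilde f(u)=\beta\,(u_2^2+\delta)^{1/2}+\eta\,p(u_1)
$$
if $\delta=\delta(\eta)>0$ is small. This function is even and of class $C^\infty$. Its first summand is the support function of an ellipsoid, and adding a positive definite matrix strictly increases all eigenvalues. Hence $\tilde f$ satisfies $({\bf M})_i$ with strict inequality.

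Finally, $\tilde f(u)\ge\beta|u_2|-\eta\max_{[-1,1]}|p|$, where $\beta$ and $p$ do not depend on $\eta$. Thus, as $\eta\to0$, the negative part of $\tilde f$ tends to zero uniformly, while the mean value of $\tilde f$ on $\sfe$ stays above a positive constant. For small $\eta$, the function $\tilde f$ divided by its mean value has all the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-local}]
As $Z$ is a compact subset of an open hemisphere, there is a linear function $\ell$ with $f+\ell\ge1$ on $Z$. Let $\chi\in C^\infty(\R)$ be convex, with $\chi(t)=0$ for $t\le-1$ and $\chi(t)=t$ for $t\ge1$. For example, convolve $\max\{t,0\}$ with an even mollifier supported in $[-1,1]$. Then $\chi\ge0$ and $\chi'\ge0$. Also $\chi(t)-t\chi'(t)\ge0$, because this function vanishes for $|t|\ge1$ and has derivative $-t\chi''(t)$.

Let $f_k$ be the mollified functions of Section \ref{subsec-moll}, and put $\phi_k=f_k+\ell$. Since $Q(\ell)=0$,
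$$
Q(\chi\circ\phi_k)=\chi'(\phi_k)\,Q(f_k)+\bigl(\chi(\phi_k)-\phi_k\,\chi'(\phi_k)\bigr)\Id+\chi''(\phi_k)\,\nabla\phi_k\otimes\nabla\phi_k.
$$
At each point, this is a non-negative multiple of $Q(f_k)$ plus a positive semi-definite matrix. As $\F_{f_k}$ is monotonic, Proposition \ref{prop-criterion} shows that $\F_{\chi\circ\phi_k}$ is monotonic. Letting $k\to\infty$, we see that the non-negative function $\chi\circ(f+\ell)$ defines a monotonic functional, which satisfies \eqref{BM} by Theorem \ref{thm-main}. The function $g=\chi\circ(f+\ell)-\ell$ defines the same functional, equals $f$ on $Z$, and is as smooth as $f$.
\end{proof}

\end{document}
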